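\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dgm}{\textsf{DGM}}
\newcommand{\randdgm}{\textsf{randomized DGM}}
\newcommand{\trim}{\textsf{trimmed DGM}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\half}{\tfrac{1}{2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Strategyproof Location on a Tree:\\ A Short Proof for the mini-Sum-of-Squares Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A facility is to be placed on a tree according to the reports of $n$ strategic agents, with the aim of minimizing the sum of squared distances (\emph{miniSOS}).
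Feldman and Wilf designed a randomized \emph{strategyproof} (SP) mechanism for this problem and proved that its approximation ratio is at most $1.83$.
Their analysis passes through a sequence of instance transformations and ends with numerical optimization.
We give a short, self-contained proof of their theorem, for the same mechanism and with the better constant $5/3$.
The tree is removed from the problem by completing a square for each agent, and what remains is an inequality between two moments of a real random variable.
As a further application of this reduction, we show that a trimmed variant of the mechanism is SP and has ratio $3/2$ on every tree, matching the known lower bound.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A planner who must choose one site for a public facility usually learns where the agents are by asking them.
Each agent wants the facility nearby, and will lie if lying brings it closer.
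How good can the chosen site be if the planner insists on a \emph{strategyproof} (SP) mechanism, one under which lying never helps?

Two lines of research bear on this question.
The first describes the SP mechanisms themselves.
Deterministic mechanisms were characterized by Moulin~\cite{Moul80} on the line and by Schummer and Vohra~\cite{SV02} on networks, and randomized mechanisms on the line were studied by Ehlers, Peters and Storcken~\cite{EPS02} under stochastic dominance.
The second, initiated by Procaccia and Tennenholtz~\cite{PT09} and taken to networks by Alon \emph{et al.}~\cite{Alon09}, measures an SP mechanism by its worst-case approximation ratio for a social objective.

Feldman and Wilf~\cite{FW} brought the sum of squared distances (\emph{miniSOS}) into this framework.
They showed that the best ratio on the line is $2$ for deterministic SP mechanisms and $3/2$ for randomized ones.
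Their main approximation result is that randomization also helps on trees: an SP mechanism called \randdgm{}, with parameter $q=2/3$, has ratio at most $1.83$.
The proof repeatedly reshapes the tree and the profile, checks that no step lowers the ratio, and settles the final configurations by two numerical maximizations.
Later work treats $L_p$ objectives on the line~\cite{FSY17} and in Euclidean and other normed spaces~\cite{CLW26}.
We know of no other proof of the theorem for trees, and of no improvement of its constant.

\subsection{Our contribution}

\paragraph{A short proof}
We prove that \randdgm{} with $q=2/3$ is SP (Section~\ref{sec:sp}) and has ratio at most $5/3$ on every tree (Section~\ref{sec:dgm}).
All the possible outcomes of the mechanism lie on one path.
Once we fix the point at which an agent meets this path, her contribution to the quantity
\[
(\text{cost of the mechanism})-\tfrac53\,(\text{optimal cost})
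\]
is bounded by a concave quadratic in her distance from the path.
We replace this quadratic by its maximum.
The resulting inequality involves only the positions along the path, and it takes a few lines to check.
The instance is never modified, and no result of~\cite{FW} is assumed.

\paragraph{An optimal mechanism}
The same reduction shows that a trimmed variant of the mechanism has ratio $3/2$ (Section~\ref{sec:trim}).
This closes the gap between $1.5$ and $1.83$ that was left open in~\cite{FW}.
The short proof does not depend on this part.

\medskip
Several ingredients come from Feldman and Wilf: the mechanism, the idea of mixing a random point with its average in equal proportions, and the fact that the outcomes lie on a path with a third of the agents at each end (Lemma~\ref{lem:core}).
Our proof of strategyproofness also follows their plan, which is to show that a lie cannot move the average by more than it costs the liar in the random component.
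Lemma~\ref{lem:avg} is a dual form of their bound on the movement of an average; that bound holds in all spaces of nonpositive curvature (see Sturm~\cite{Sturm03}).
The new parts are the approximation analysis and the trimmed mechanism.

\subsection{Open Problems}

The exact ratio of \randdgm{} lies between $43/27\approx1.59$ (Example~\ref{ex:lower}) and $5/3$, and we have not determined it.
It would also be interesting to know what replaces the reduction to a path on networks with cycles.

\section{Model and Preliminaries}
\label{sec:model}

Let $G$ be a tree with finitely many edges of finite length, regarded as a continuous metric space with path distance $d$.
A \emph{location profile} $\bx=(x_1,\ldots,x_n)\in G^n$ lists the locations of the agents.
A mechanism maps each reported profile to a random location $Y\in G$, and the cost of agent $i$ is $E\,d(x_i,Y)$.
The mechanism is SP if, whatever the others report, each agent minimizes her cost by reporting her true location.
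The social cost of $Y$ is $sc(Y)=\sum_i E\,d(x_i,Y)^2$.
A mechanism is a \emph{$\rho$-approximation} if $sc(Y)\le\rho\min_{o\in G}sc(o)$ for every tree and profile.
We write $u_+=\max(u,0)$.

A \emph{branch} at a point $z\in G$ is a connected component of $G\setminus\{z\}$.
The \emph{mass} of a subset of $G$ is the fraction of the agents located in it.

\begin{definition}
An \emph{average} of a finitely supported random point $Z\in G$ is a point $m\in G$ that minimizes $E\,d(Z,m)^2$.
\end{definition}

If $Z$ lies on a path, and the path is identified with a real interval, then the average is the usual mean $EZ$.
Indeed, moving a point onto the path brings it closer to every value of $Z$.

\begin{definition}
A branch is \emph{heavy} if its mass is at least $2/3$.
The \emph{core} $C$ of a profile is the set of points at which no branch is heavy.
\end{definition}

We need two elementary facts about these notions.
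Both are proved in Appendix~\ref{app:model}.

\begin{lemma}
\label{lem:avg}
If $m$ and $m'$ are averages of $Z$ and $Z'$, then some $1$-Lipschitz function $F:G\to\mathbb{R}$ satisfies $EF(Z)-EF(Z')\ge d(m,m')$.
In particular, the average is unique.
\end{lemma}

\begin{lemma}
\label{lem:core}
The core is a closed path, possibly a single point.
Let $y_i$ be the point of $C$ nearest to $x_i$.
\begin{enumerate}
\item[(i)] Every heavy branch contains $C$.
\item[(ii)] Every component of $G\setminus C$ has mass at most $1/3$.
\item[(iii)] Each endpoint of $C$ equals $y_i$ for more than $n/3$ agents $i$.
\end{enumerate}
\end{lemma}

\section{Randomized SP Mechanisms on a Tree}
\label{sec:sp}

This section gives a sufficient condition for strategyproofness and applies it to the mechanism of Feldman and Wilf.

\begin{definition}
A rule that assigns a finitely supported random point $Z$ to each profile is \emph{monotone} if there is a nondecreasing function $g$ with the following property.
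For every profile, and for all but finitely many $e\in G$, each branch $A$ at $e$ satisfies $\Pr[Z\in A]=g(\mathrm{mass}(A))$.
\end{definition}

\begin{theorem}
\label{thm:sp}
Given a monotone rule, the mechanism that returns $Z$ with probability $\half$ and the average of $Z$ with probability $\half$ is SP.
\end{theorem}

\begin{proof}
Suppose that an agent located at $x$ lies, changing $Z$ to $Z'$ and the average $m$ to $m'$.
For a point $e\ne x$ inside an edge, let $A_e$ be the branch at $e$ that does not contain $x$.
The lie cannot reduce the mass of $A_e$, so $\Pr[Z\in A_e]\le\Pr[Z'\in A_e]$ for almost every $e$.

Take $F$ from Lemma~\ref{lem:avg}, and let $H=d(x,\cdot)+F$.
Since $F$ is $1$-Lipschitz, the derivative $H'$ in the direction away from $x$ is nonnegative.
Integrating it along the path from $x$ to $Z$ gives
\[
EH(Z)=H(x)+\int_G H'(e)\Pr[Z\in A_e]\,de ,
\]
and likewise for $Z'$.
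Hence $EH(Z)\le EH(Z')$, and so
\[
E\,d(x,Z')-E\,d(x,Z)\ \ge\ EF(Z)-EF(Z')\ \ge\ d(m,m')\ \ge\ d(x,m)-d(x,m').
\]
Thus the lie does not lower the agent's cost.
\end{proof}

We now recall the mechanism of~\cite{FW}, fixing its parameter at $q=2/3$ throughout.

\medskip
\noindent\textbf{Mechanism \randdgm{}:}
For each agent $i$, start at $x_i$ and keep moving into a heavy branch at the current point, until there is none.
(This walk is the \emph{dictatorial generalized median}, \dgm{}, of agent $i$.)
Let $Z$ be the stopping point of a uniformly random agent.
Return $Z$ with probability $\half$ and the average of $Z$ with probability $\half$.

\medskip
By Lemma~\ref{lem:core}(i), the walk from $x_i$ heads directly for the core, and therefore stops at $y_i$.

\begin{proposition}
\label{prop:sp}
Mechanism \randdgm{} is SP.
\end{proposition}

\begin{proof}
Let $e$ be a point other than the vertices, the $x_i$ and the $y_i$.
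The two branches at $e$ have masses $p$ and $1-p$; let $A$ be the first.
By Lemma~\ref{lem:core}(i), $\Pr[Z\in A]$ equals $0$ if $p\le1/3$ and equals $1$ if $p\ge2/3$.
Otherwise $e\in C$.
The path from $x_i$ to $y_i$ meets $C$ only at $y_i$, so it avoids $e$, and hence $\Pr[Z\in A]=p$.
The rule is therefore monotone, and Theorem~\ref{thm:sp} applies.
\end{proof}

\section{Approximation on a Tree}
\label{sec:approx}

In this section we bound the miniSOS cost, first for \randdgm{} and then for its trimmed variant.

\subsection{The mechanism of Feldman and Wilf}
\label{sec:dgm}

Our main result contains the $1.83$-approximation theorem of~\cite{FW}.

\begin{theorem}
\label{thm:main}
Mechanism \randdgm{} with $q=2/3$ is an SP $5/3$-approximation for the miniSOS objective on every tree.
\end{theorem}

The proof rests on one lemma.
Fix a profile and an optimal location $o$.
Identify $C$ with a real interval in such a way that $0$ is the point of $C$ nearest to $o$.
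For a uniformly random agent $i$, let $t$ be the coordinate of $y_i$, and let $h=d(x_i,y_i)$.

\begin{lemma}
\label{lem:reduction}
Let $\rho\ge3/2$, and let $Y$ be a random point of $C$, independent of the random agent, with $E|Y|\le\frac32E|t|$.
For $s\in C$, put $\varphi(s)=2E|s-Y|$ and $w(s)=(\varphi(s)-2\rho|s|)_+$.
Then
\[
\frac{sc(Y)-\rho\,sc(o)}{n}\ \le\ E(t-Y)^2-\rho\,Et^2+\frac{E\,w(t)^2}{4(\rho-1)} .
\]
\end{lemma}

\begin{proof}
The distance from the agent to $Y$ is $h+|t-Y|$, so
\begin{equation}
\label{eq:alg}
sc(Y)/n=E[h^2+h\varphi(t)]+E(t-Y)^2 .
\end{equation}
Let $r=d(o,C)$, and let $I$ indicate that the agent and $o$ lie in the same component of $G\setminus C$.
By Lemma~\ref{lem:core}(ii), $EI\le1/3$.
If $I=0$, the distance from the agent to $o$ is $h+|t|+r$.
If $I=1$, then $t=0$ and this distance is at least $|h-r|$.
Together these give
\begin{equation}
\label{eq:opt}
sc(o)/n\ \ge\ E[h^2+2h|t|-2hrI]+Et^2+2rE|t|+r^2 .
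\end{equation}
Subtract $\rho$ times \eqref{eq:opt} from \eqref{eq:alg}, and write $c=\rho-1$.
By the inequality $hu-ch^2\le u^2/(4c)$, the terms that contain $h$ add up to at most
\[
E\bigl[h\,(w(t)+2\rho rI)-ch^2\bigr]
\ \le\ \frac{E(w(t)+2\rho rI)^2}{4c}
\ =\ \frac{E\,w(t)^2}{4c}+\frac{EI}{c}\bigl(\rho r\varphi(0)+\rho^2r^2\bigr),
\]
where we used that $w(t)=\varphi(0)$ when $I=1$.
Since $\rho\ge3/2$, we have $EI/c\le2/3$ and $\rho\,EI/c\le1$.
Also $\varphi(0)\le3E|t|$ by assumption.
The last term is therefore at most $\rho(2rE|t|+r^2)$, which is cancelled by the last two terms of \eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Strategyproofness is Proposition~\ref{prop:sp}.
For the ratio, let $\mu=Et$ and $\tau=\sqrt{Et^2}$.
The outcome $Y$ is, with equal probabilities, either $\mu$ or an independent copy of $t$.
Hence $E|Y|\le E|t|$, so Lemma~\ref{lem:reduction} applies with $\rho=5/3$, and
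\[
E(t-Y)^2=\tfrac32(\tau^2-\mu^2),\qquad \varphi(s)=|s-\mu|+E|s-t| .
\]
For every $s\in C$ we have $\varphi(s)\le2|s|+|\mu|+\tau$, and so
\[
w(s)^2\le(|\mu|+\tau)^2\le4\mu^2+\tfrac43\tau^2 .
\]
If $s$ is an endpoint of $C$, then $s-t$ has constant sign, so $\varphi(s)=2|s-\mu|\le2|s|+2|\mu|$ and $w(s)^2\le4\mu^2$.
By Lemma~\ref{lem:core}(iii), $t$ is an endpoint with probability at least $2/3$.
Thus $E\,w(t)^2\le4\mu^2+\frac49\tau^2$, and Lemma~\ref{lem:reduction} yields
\[
\frac{sc(Y)-\frac53\,sc(o)}{n}\ \le\ \tfrac32(\tau^2-\mu^2)-\tfrac53\tau^2+\tfrac38\bigl(4\mu^2+\tfrac49\tau^2\bigr)\ =\ 0 ,
\]
as required.
\end{proof}

\subsection{An optimal mechanism}
\label{sec:trim}

No analysis can bring the ratio of \randdgm{} down to $3/2$, as the next example shows.

\begin{example}
\label{ex:lower}
Place $k+1$ agents at each end of the path $[-1,1]$.
Attach $k$ edges of length $1/2$ at the point $0$, and place one agent at the tip of each.
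The core is $[-1,1]$.
As $k\to\infty$, equation~\eqref{eq:alg} shows that the mechanism's social cost per agent tends to $\frac13(\frac14+\frac13)+1=\frac{43}{36}$, whereas that of the point $0$ tends to $\frac34$.
The approximation ratio is therefore at least $43/27$.
\end{example}

The remedy is to discard a third of the agents at each end of the core, which Lemma~\ref{lem:core}(iii) permits.

\medskip
\noindent\textbf{Mechanism \trim{}:}
Put weight $1/n$ on $y_i$ for each agent $i$, and then remove weight $1/3$ from each end of $C$ (weight $2/3$ if $C$ is a single point).
Draw $Z$ in proportion to the remaining weights.
Return $Z$ with probability $\half$ and the average of $Z$ with probability $\half$.

\begin{theorem}
\label{thm:trim}
Mechanism \trim{} is an SP $3/2$-approximation for the miniSOS objective on every tree.
\end{theorem}

The proof is a second application of Lemma~\ref{lem:reduction}, and is given in Appendix~\ref{app:approx}.
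The constant is best possible: Feldman and Wilf~\cite{FW} proved that no randomized SP mechanism on the line has ratio below $3/2$.
To exclude any given smaller ratio, their argument uses only profiles in a bounded interval, so it also applies to long finite paths.

\appendix

\begin{center}
\textbf{\large APPENDIX}
\end{center}

\section{Missing proofs in Section~\ref{sec:model}}
\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
If $m=m'$, take $F=0$.
Otherwise, let $F(z)=d(z,m')$ if $z$ is in the branch at $m'$ that contains $m$, and let $F(z)=-d(z,m')$ elsewhere.
This function is $1$-Lipschitz.
Moving $m'$ a small distance $\varepsilon$ toward $m$ changes $E\,d(Z',m')^2$ by $\varepsilon^2-2\varepsilon EF(Z')$, so $EF(Z')\le0$.
Define $\tilde F$ in the same way with $m$ and $m'$ exchanged; then $E\tilde F(Z)\le0$.

We have $F(z)+\tilde F(z)\ge d(m,m')$ for every $z$.
If $z$ lies in both of the branches just used, this is the triangle inequality.
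If not, one of $m,m'$ lies on the path from $z$ to the other, and equality holds.
Hence $EF(Z)\ge d(m,m')$, which proves the inequality.
Taking $Z'=Z$ gives uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
A point that minimizes the sum of the distances to the agents has no branch of mass greater than $1/2$, so $C$ is nonempty.
The agents in a heavy branch at $z$ still share a branch at every point close enough to $z$, so $C$ is closed.

(i) Let $B$ be a heavy branch at $z$, and let $z'\notin B\cup\{z\}$.
The branch at $z'$ that contains $z$ includes $B$, and so is heavy.
Thus $C\subseteq B$.
In particular, no point outside $C$ separates two points of $C$, so $C$ is a subtree.

(ii) A component $B$ of $G\setminus C$ is a branch at some point of $C$.
Choose $z\in B$ so close to that point that $z$ separates $C$ from all the agents in $B$.
By (i), the heavy branch at $z$ contains none of these agents, so their mass is at most $1/3$.

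(iii) This is trivial if $C$ is a single point.
Otherwise, let $\ell$ be a leaf of $C$.
The branch at $\ell$ that contains $C\setminus\{\ell\}$ is not heavy.
More than $n/3$ agents lie outside it, and each of them has $y_i=\ell$.
It follows that $C$ has at most two leaves, and is therefore a path.
\end{proof}

\section{Missing proofs in Section~\ref{sec:approx}}
\label{app:approx}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
\emph{Strategyproofness.}
Take $e$, $A$ and $p$ as in the proof of Proposition~\ref{prop:sp}.
As before, $\Pr[Z\in A]$ equals $0$ if $p\le1/3$ and equals $1$ if $p\ge2/3$.
Otherwise $e$ is an interior point of $C$.
Then $A$ has weight $p$ before trimming and contains exactly one end of $C$, so $\Pr[Z\in A]=3p-1$.
The rule is monotone, and Theorem~\ref{thm:sp} applies.

\medskip
\emph{Approximation.}
Use the coordinates of Section~\ref{sec:dgm}, and write $C=[-a,b]$ with $a,b\ge0$.
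Orient $C$ so that $m=EZ\ge0$.
The variable $t$ is distributed as $-a$, $b$ or $Z$, each with probability $1/3$.
The outcome $Y$ satisfies $E|Y|\le E|Z|\le\half(a+b+E|Z|)=\frac32E|t|$, so Lemma~\ref{lem:reduction} applies with $\rho=3/2$.
Since $EY=m$ and $EY^2=\half(m^2+EZ^2)$,
\begin{align*}
9Et^2-6E(t-Y)^2&=a^2+b^2+4m(b-a)+m^2-2EZ^2\\
&=(b-a+m)^2+2E[(b-Z)(a+Z)].
\end{align*}
Put $K(z)=w(z)^2-2(b-z)(a+z)$.
Multiplying the bound of the lemma by $6$, we see that it suffices to prove
\begin{equation}
\label{eq:goal}
w(-a)^2+w(b)^2+EK(Z)\ \le\ (b-a+m)^2 .
\end{equation}
If $b=0$, then $m\ge0$ forces $Y=Z=0$, so $w=0$ and \eqref{eq:goal} holds.
Otherwise rescale so that $b=1$.

Let $\lambda=EZ_+$ and $\nu=E(-Z)_+$, so that $m=\lambda-\nu$, and put $X=2m-a$ and $W=1-a+m$.
From $w(s)=(|s-m|+E|s-Z|-3|s|)_+$ we get
\[
w(-a)=X_+,\qquad w(0)=2\lambda,\qquad w(1)=0 .
\]
The function $w$ is nonnegative, and is convex on each of $[-a,0]$ and $[0,1]$.
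Hence $K$ is convex on each of these intervals.
Bounding $K$ by its two chords gives
\[
EK(Z)\le\kappa K(-a)+\omega K(0)+\lambda K(1),
\]
where $\kappa=\nu/a$ (or $\kappa=0$ if $a=0$) and $\omega=1-\lambda-\kappa\ge0$.
So \eqref{eq:goal} follows from
\begin{equation}
\label{eq:three}
(1+\kappa)X_+^2+\omega(4\lambda^2-2a)\ \le\ W^2 .
\end{equation}

Suppose first that $X\ge0$.
We have $X\le2$ and $4\lambda^2-2a\le4\lambda-2a=2X+4\nu$.
The left side of \eqref{eq:three} is therefore at most
\[
X^2+2(\kappa+\omega)X+4\omega\nu\ \le\ (X+\kappa+\omega+\nu)^2\ =\ W^2 .
\]

Suppose now that $X<0$.
The left side of \eqref{eq:three} equals $2\omega u$, where $u=2\lambda^2-a$, and we may assume that $u>0$.
Then $a\le2\lambda$, so $\nu=\kappa a\le2\lambda\kappa$.
Using $1-\lambda=\kappa+\omega$, we obtain
\[
W=u+(1-\lambda)(1+2\lambda)-\nu\ \ge\ u+\omega .
\]
Hence $W^2\ge4\omega u\ge2\omega u$, which completes the proof.
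\end{proof}

\end{document}
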